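\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ET}{E_{\scriptscriptstyle T}}
\newcommand{\VT}{V_{\scriptscriptstyle T}}

\begin{document}

\title{Many triangles in sparse random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chakraborty, van der Hofstad and den Hollander on the probability that an Erd\H{o}s-R\'enyi random graph with constant average degree has many triangles. It rests on one observation: an edge that lies in a triangle touches every maximal family of edge-disjoint triangles. Consequently, the number of such edges has bounded exponential moments, and the theorem follows by deleting vertices of small degree and taking a union bound. The same argument produces a near-clique in the conditioned graph, and reduces the upper bound for the number of vertices in triangles to a few lines.
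\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

Fix $\lambda>0$, and let $G_{n,p_n}$ be the Erd\H{o}s-R\'enyi random graph with $n$ vertices and edge probability $p_n=\lambda/n$. Its number of triangles $T$ is asymptotically Poisson with mean $\lambda^3/6$. Far out in the tail this approximation fails, because the cheapest way to create $k$ triangles is then a clique on about $(6k)^{1/3}$ vertices. Indeed, Chakraborty, van der Hofstad and den Hollander \cite{CHH} proved that
\begin{equation}\label{eq:rough}
\log\PP(T\geq k_n)=-(1+o(1))\,\tfrac12(6k_n)^{2/3}\log(1/p_n),
\qquad (\log n)^3\ll k_n\leq\tbinom n3 .
\end{equation}
Our aim is to prove their theorem, with its error terms, by a simpler method.

\medskip
\paragraph{\bf Earlier proofs.}
The upper tail of $T$ was first studied for $np_n\to\infty$; see Janson and Ruci\'nski \cite{JR} for the early history. Chatterjee \cite{Cha} and DeMarco and Kahn \cite{DK} found the order of the exponent, and Harel, Mousset and Samotij \cite{HMS} found the constant in essentially the whole of that regime.

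For $p_n=\lambda/n$ we know of two approaches. The one in \cite{CHH} follows \cite{HMS}. A high-moment argument, going back to Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}, produces a `seed', i.e., a small subgraph whose presence makes the conditional expectation of $T$ large. The seed is pruned according to the influence of its edges on this expectation, the influences are converted into degrees, and the pruned graphs are counted. Ganguly, Hiesmayr and Nam \cite{GHN} instead analyse the connected unions of triangles, and combine them through the BK inequality and a concavity argument. They also locate the transition to Poisson behaviour, which lies below the range of \eqref{eq:rough}, but they need $k_n\leq n^{1/10-\delta}$. Basu Roy Chowdhury \cite{BRC} uses both approaches to find the order of the exponent for all regular subgraphs.

\medskip
\paragraph{\bf Edges in triangles.}
We show that there is no need to search for a small subgraph that explains the triangles: the union of \emph{all} the triangles is already small. Its number of edges has an exponential tail, uniformly in $n$ (Lemma~\ref{lem:key}). This takes one paragraph to prove, and the only probabilistic step after it is a union bound over graphs with large minimum degree.

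\subsection{Notation}

For a graph $H$, let $e_H$ and $T(H)$ be its numbers of edges and triangles. We abbreviate $p=p_n$, $G=G_{n,p}$ and $T=T(G)$, and let $\ET$ and $\VT$ be the numbers of edges and vertices of $G$ that lie in a triangle. Throughout, $n$ is so large that $p\leq\frac14$, and
\[
L=\log(1/p),\qquad I(k)=\tfrac12(6k)^{2/3}L .
\]
Implicit constants may depend on $\lambda$ and on the constant $a$ below.

\subsection{The probability of many triangles}

The result in \cite{CHH} is phrased in terms of the variational problem
\[
\Phi_{n,p,k}(a)=\min\big\{e_HL\colon\ H\subseteq K_n,\ \EE[T\mid H\subseteq G]\geq ak\big\},
\]
where $\min\emptyset=\infty$. We write $\Phi_n=\Phi_{n,p_n,k_n}$.

\begin{thm}{\bf [Upper tail of the number of triangles]}\label{thm:main}
Fix $a>0$, and let $k_n,w_n>0$ satisfy $ak_n\leq\binom n3$, $w_n\to0$ and $w_nk_n^{1/3}\to\infty$. Then, for $n$ large enough,
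\begin{equation}\label{eq:phi}
I\big(a(1-w_n)k_n\big)\leq\Phi_n(a)\leq I\big(a(1+w_n)k_n\big).
\end{equation}
If moreover $\log n=o(w_nk_n^{1/3})$ and $\log(1/w_n)=o(L)$, then, for $n$ large enough,
\begin{equation}\label{eq:main}
-\Phi_n(a+w_n)\leq\log\PP(T\geq ak_n)\leq-(1-\psi_n)\,\Phi_n(a-w_n),
\end{equation}
where
\begin{equation}\label{eq:psi}
\psi_n=O\Big(\frac{\log n}{w_nk_n^{1/3}}+\frac{\log(L/w_n)}{L}\Big)=o(1).
\end{equation}
\end{thm}

\begin{rmk}{\bf [Conditions of Theorem \ref{thm:main}]}
Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{CHH}, which makes the stronger assumption $\log n=o(w_n^2k_n^{1/3})$ and has an extra factor $1+k_n^{-2/3}$ on the left of \eqref{eq:main}. The condition $ak_n\leq\binom n3$ is implicit there, since otherwise the event is empty and $\Phi_n(a)=\infty$. \hfill$\blacksquare$
\end{rmk}

\subsection{The graph conditioned on many triangles}

The proof of Theorem~\ref{thm:main} also shows where the triangles are.

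\begin{thm}{\bf [Near-clique and local limit]}\label{thm:structure}
Assume all the conditions of Theorem~\ref{thm:main}. Conditionally on $T\geq ak_n$, the following hold.
\begin{enumerate}
\item[(a)] For some $\alpha_n=O(\sqrt{\psi_n+w_n})$, with probability tending to $1$, $G$ has a subgraph $F$ with $e_F=(1+O(\alpha_n))\frac12(6ak_n)^{2/3}$ and minimum degree at least $(1-\alpha_n)\sqrt{2e_F}$.
\item[(b)] If $k_n^{2/3}L=o(n)$, then $G$ converges locally in probability to the Galton-Watson tree with Poisson$(\lambda)$ offspring.
\end{enumerate}
\end{thm}

This corresponds to \cite[Theorem 1.6]{CHH}, in the form in which it is proved in \cite[Section 5]{CHH}: the number of edges in (a) is determined only asymptotically, and (b) carries a growth condition on $k_n$.

\subsection{The probability of many vertices in triangles}

The last result is \cite[Theorem 1.8]{CHH}.

\begin{thm}{\bf [Upper tail of the number of vertices in triangles]}\label{thm:vertices}
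If $k_n\leq n$ and $k_n/\log n\to\infty$, then
\[
\log\PP(\VT\geq k_n)=-\tfrac13k_n\log(\tfrac13k_n)+O(k_n).
\]
\end{thm}

\subsection{Discussion}

\mbox{}

\medskip
\paragraph{\bf What is simpler.}
Our upper bound on $\PP(T\geq k)$ uses no seeds, no moments of $T$, no conditional expectations and no edge influences, and it treats all $k$ in \eqref{eq:rough} at once. The function $\Phi_n$ enters only afterwards, to put the result in the form \eqref{eq:main}. Moreover, Theorems~\ref{thm:main} and \ref{thm:vertices} are proved in \cite{CHH} by unrelated methods. The latter is obtained there, and refined in \cite{CHH2}, by decomposing edge-minimal graphs, enumerating them, and solving a constrained optimisation problem. Here both upper bounds come from the single estimate \eqref{eq:packings}.

\medskip
\paragraph{\bf What is borrowed.}
Passing to a maximal disjoint family, and bounding the number of such families as in \eqref{eq:packings}, is a classical device; see Erd\H{o}s and Tetali \cite{ET}, Spencer \cite{Spe} and \cite{JR}. The decomposition in \cite{CHH} also begins with a maximal family, of vertex-disjoint triangles. The step that appears to be new is the use of edge-disjoint families to bound the generating functions of $\ET$ and $\VT$. Pruning to a core and then counting cores is the strategy of \cite{HMS,CHH}, and the count in Lemma~\ref{lem:count} is essentially that of \cite[Section 3]{CHH}. The constructions for the lower bounds are the standard ones \cite{DK,CHH}, and the computation in Section~\ref{sec:var} is a streamlined form of \cite[Section 4]{CHH}. Lemma~\ref{lem:stab} is a version of a stability theorem of Keevash \cite{Kee} (see also \cite{HMS}), for which we include a proof.

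\medskip
\paragraph{\bf Outline.}
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:lower}--\ref{sec:var}, with the main work in Section~\ref{sec:upper}. Sections~\ref{sec:structure} and \ref{sec:vertices}, which are not needed for it, prove Theorems~\ref{thm:structure} and \ref{thm:vertices}.

\section{Lower bound for the number of triangles}\label{sec:lower}

The lower bound comes from planting a clique.

\begin{lem}{\bf [Planting a clique]}\label{lem:clique}
Let $0<k\leq\binom n3$ and $r=(6k)^{1/3}$. Then $K_n$ contains a clique with at least $k$ triangles and at most $\frac12(r+3)^2$ edges. In particular,
\begin{equation}\label{eq:lower}
\log\PP(T\geq k)\geq-\tfrac12(r+3)^2L .
\end{equation}
\end{lem}

\begin{proof}
Take $s=\min\{n,\lceil r\rceil+2\}$ vertices. Then $\binom s3\geq k$ and $s\leq r+3$, and the clique on these vertices is present with probability $p^{\binom s2}$.
\end{proof}

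No graph does much better. If $\mu_i$ are the adjacency eigenvalues of a graph $H$, then we have the well-known bound
\begin{equation}\label{eq:KK}
6T(H)=\sum_i\mu_i^3\leq\Big(\sum_i\mu_i^2\Big)^{3/2}=(2e_H)^{3/2}.
\end{equation}

\section{Upper bound for the number of triangles}\label{sec:upper}

This section is devoted to the following non-asymptotic estimate.

\begin{thm}{\bf [Explicit upper bound]}\label{thm:upper}
Let $k>0$ and $0<\varepsilon<1$, and suppose that
\begin{equation}\label{eq:eta}
\eta:=\frac{6\log n}{\varepsilon(6k)^{1/3}}+\frac{\log(9\e L^3/\varepsilon^2)}{L}\leq\frac12 .
\end{equation}
Then, for a constant $K$ that depends only on $\lambda$,
\[
\PP(T\geq k)\leq(K+2)\exp\big(-(1-\eta)\,I((1-\varepsilon)k)\big).
\]
\end{thm}

For fixed $\varepsilon$ and $k\gg(\log n)^3$ we have $\eta\to0$. Thus Theorem~\ref{thm:upper} and \eqref{eq:lower} already give \eqref{eq:rough}.

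\subsection{Few edges lie in triangles}

A \emph{packing} is a (possibly empty) set $\cP$ of pairwise edge-disjoint triangles in $K_n$. Let $V(\cP)$ be the set of their vertices, and write $\cP\subseteq G$ when they are all present in $G$. There are at most $\binom n3^j/j!$ packings with $j$ triangles, and each is present with probability $p^{3j}$. Hence
\begin{equation}\label{eq:packings}
\sum_{\cP}\PP(\cP\subseteq G)\,y^{|\cP|}\leq\exp\big(\tfrac16\lambda^3y\big),\qquad y>0 .
\end{equation}

\begin{lem}{\bf [Exponential moments of $\ET$]}\label{lem:key}
For every $z\geq1$,
\[
\EE\big[z^{\ET}\big]\leq\exp\big(\tfrac16\lambda^3z^3\e^{3\lambda z}\big).
\]
\end{lem}

\begin{proof}
For a fixed packing $\cP$, let $X_\cP$ count the edges of $G$ that meet $V(\cP)$ but are not edges of $\cP$. This is a binomial variable with at most $3|\cP|n$ trials, independent of the event $\cP\subseteq G$, and $\EE[z^{X_\cP}]\leq(1+pz)^{3|\cP|n}\leq\e^{3\lambda z|\cP|}$.

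If $\cP$ is maximal among the packings present in $G$, then every triangle of $G$ shares an edge with $\cP$. The triangle therefore has two vertices in $V(\cP)$, so all three of its edges meet $V(\cP)$. Hence $\ET\leq3|\cP|+X_\cP$ for at least one $\cP\subseteq G$, which gives
\[
z^{\ET}\leq\sum_\cP\mathbf 1_{\{\cP\subseteq G\}}\,z^{3|\cP|+X_\cP},
\]
with the sum running over all packings. Take expectations and use \eqref{eq:packings} with $y=z^3\e^{3\lambda z}$.
\end{proof}

With $z=\e^2$, Markov's inequality gives a constant $K=K(\lambda)$ such that
\begin{equation}\label{eq:tail}
\PP(\ET>x)\leq K\e^{-2x},\qquad x>0 .
\end{equation}

\subsection{Deleting vertices of small degree}\label{sec:cores}

In the setting of Theorem~\ref{thm:upper}, put
\[
r=(6k)^{1/3},\qquad M=I(k)=\tfrac12r^2L,\qquad d=\frac{\varepsilon k}{M}=\frac{\varepsilon r}{3L}.
\]
By a \emph{core} we simply mean a subgraph of $K_n$ with at most $M$ edges and minimum degree at least $d$.

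\begin{lem}{\bf [Finding a core]}\label{lem:peel}
If $T\geq k$ and $\ET\leq M$, then $G$ contains a core with at least $(1-\varepsilon)k$ triangles.
\end{lem}

\begin{proof}
Start from the union of the triangles of $G$, and delete vertices of current degree less than $d$, one at a time, for as long as possible. A deletion that removes $j<d$ edges destroys at most $\binom j2\leq dj$ triangles. So at most $dM=\varepsilon k$ triangles are destroyed in total.
\end{proof}

\begin{lem}{\bf [Cores are unlikely]}\label{lem:count}
For $x>0$, the probability that $G$ contains a core with at least $x$ edges is at most $2p^{(1-\eta)x}$.
\end{lem}

\begin{proof}
A core with $m\leq M$ edges has at most $s=\min\{n,\lfloor2m/d\rfloor\}$ vertices. The number of such cores is therefore at most
\[
\binom ns\binom{\binom s2}{m}\leq n^s\Big(\frac{\e s^2}{2m}\Big)^m\leq\Big(n^{2/d}\,\frac{2\e M}{d^2}\Big)^m=p^{-\eta m},
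\]
where the equality holds because $2/d=6L/(\varepsilon r)$ and $2M/d^2=9L^3/\varepsilon^2$. Each of them is present with probability $p^m$. Sum over $m\geq x$, using $p^{1-\eta}\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $x=\frac12(6(1-\varepsilon)k)^{2/3}$. If $T\geq k$, then by Lemma~\ref{lem:peel} and \eqref{eq:KK} either $\ET>M$ or $G$ contains a core with at least $x$ edges. By \eqref{eq:tail} and Lemma~\ref{lem:count},
\[
\PP(T\geq k)\leq K\e^{-2M}+2\e^{-(1-\eta)xL}.
\]
Since $xL=I((1-\varepsilon)k)\leq M$, the claim follows.
\end{proof}

\section{The variational problem}\label{sec:var}

It remains to express the two bounds in terms of $\Phi_n$. For $b>0$, write $r_b=(6bk_n)^{1/3}$.

\begin{lem}{\bf [Bounds on $\Phi_n$]}\label{lem:phi}
If $r_b\geq\lambda$, then $\Phi_n(b)\geq\frac12(r_b-\lambda)^2L$. If $bk_n\leq\binom n3$, then $\Phi_n(b)\leq\frac12(r_b+3)^2L$.
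\end{lem}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:clique}. For the lower bound, let $H\subseteq K_n$ and $u=\sqrt{2e_H}$. Split the triangles of $K_n$ according to whether all, some or none of their edges are in $H$. By \eqref{eq:KK},
\[
\EE[T\mid H\subseteq G]\leq T(H)+e_Hnp+\tbinom n3p^3\leq\tfrac16(u^3+3\lambda u^2+\lambda^3)\leq\tfrac16(u+\lambda)^3 .
\]
So if the left-hand side is at least $bk_n$, then $u\geq r_b-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $w_n\to0$ and $w_nk_n^{1/3}\to\infty$, we have $r_{a+cw_n}-r_{a+c'w_n}\to\infty$ for any constants $c>c'$. Such gaps absorb the additive constants $\lambda$ and $3$ in Lemma~\ref{lem:phi}. As $I(bk_n)=\frac12r_b^2L$, this proves \eqref{eq:phi}. It also shows that, for large $n$,
\begin{equation}\label{eq:compare}
\Phi_n(a+w_n)\geq\tfrac12(r_a+3)^2L,\qquad L\leq\Phi_n(a-w_n)\leq I\big((a-\tfrac12w_n)k_n\big).
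\end{equation}
The first inequality and \eqref{eq:lower} give the lower bound in \eqref{eq:main}.

For the upper bound, take $k=ak_n$ and $\varepsilon=w_n/(2a)$. The corresponding $\eta$ in \eqref{eq:eta} obeys the bound in \eqref{eq:psi}, so it tends to zero. Theorem~\ref{thm:upper} and \eqref{eq:compare} now give the claim with $\psi_n=\eta+\log(K+2)/L$.
\end{proof}

\section{Structure of the conditioned graph}\label{sec:structure}

\subsection{Existence of a near-clique}

We first show that near-equality in \eqref{eq:KK} forces a near-clique.

\begin{lem}{\bf [Stability]}\label{lem:stab}
Let $0<\alpha<1$ and $6T(H)\geq(1-\alpha^2)(2e_H)^{3/2}>0$. Then $H$ has a subgraph $F$ with $e_F\geq(1-\alpha)e_H$ and minimum degree at least $(1-\alpha)\sqrt{2e_F}$.
\end{lem}

\begin{proof}
Choose $F\subseteq H$, without isolated vertices, to maximise $g(F)=6T(F)-(1-\alpha)(2e_F)^{3/2}$, and put $u=\sqrt{2e_F}$. By \eqref{eq:KK},
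\[
\alpha u^3\geq g(F)\geq g(H)\geq\alpha(1-\alpha)(2e_H)^{3/2},
\]
so $e_F\geq(1-\alpha)e_H$. Consider a vertex of $F$ of degree $j\leq u$. Deleting it destroys at most $\binom j2$ triangles and does not increase $g$. Since $\sqrt{u^2-2j}\leq u-j/u$, we get
\[
\frac{3j(j-1)}{1-\alpha}\geq u^3-(u^2-2j)^{3/2}\geq3ju-\frac{2j^2}{u}\geq3j(u-1).
\]
Hence $j\geq(1-\alpha)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(a)]
Use the notation of Section~\ref{sec:cores} with $k=ak_n$ and $\varepsilon=w_n/(2a)$. Let $\mathcal B$ be the event that $\ET>M$ or that $G$ contains a core with at least $\frac12(1+3\eta)r^2$ edges. By \eqref{eq:tail} and Lemma~\ref{lem:count}, $\PP(\mathcal B)\leq(K+2)\e^{-(1+\eta)M}$ as soon as $\eta\leq\frac13$. By \eqref{eq:lower}, $\PP(T\geq k)\geq\e^{-(1+3/r)^2M}$. Since $\eta r\to\infty$, it follows that $\PP(\mathcal B\mid T\geq k)\to0$.

If $T\geq k$ and $\mathcal B$ fails, then Lemma~\ref{lem:peel} and \eqref{eq:KK} yield $H\subseteq G$ with
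\[
(1-\varepsilon)r^3\leq6T(H)\leq(2e_H)^{3/2}\leq(1+3\eta)^{3/2}r^3 .
\]
As $(1-\varepsilon)(1+3\eta)^{-3/2}\geq1-\varepsilon-5\eta$, Lemma~\ref{lem:stab} with $\alpha_n=\sqrt{\varepsilon+5\eta}$ gives the required $F$.
\end{proof}

\subsection{The local limit}

We use the standard fact that, without conditioning, the ball of any fixed radius around a given vertex of $G$ converges in law to the corresponding ball of the Poisson$(\lambda)$ Galton-Watson tree \cite[Chapter 2]{Hof}.

\begin{proof}[Proof of Theorem \ref{thm:structure}(b)]
For $h\geq1$, let $B_h(v)$ be the graph rooted at $v$ that is formed by the edges of $G$ having an endpoint at distance less than $h$ from $v$. Fix a rooted tree $\tau$ with $t$ vertices, and let $N$ count the vertices $v$ with $B_h(v)\simeq\tau$. Then $\EE[N]/n$ converges to the Galton-Watson probability of $\tau$. These probabilities sum to $1$ over $\tau$, and $B_h(v)$ determines the ball of radius $h-1$. It therefore suffices to show that $\PP(|N-\EE[N]|\geq\delta n\mid T\geq ak_n)\to0$ for every $\delta>0$.

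Adding an edge $xy$ can change whether $v$ is counted only if $v$ is joined to $x$ or $y$ by a path of length less than $h$ on which all degrees are at most $t$. So it changes $N$ by at most $c=2ht^h$. The increments of the edge-exposure martingale of $N$ are thus bounded by $c$ and have conditional variance at most $c^2p$. Using $\e^s\leq1+s+s^2$ for $|s|\leq1$, we get
\[
\EE\big[\e^{\theta(N-\EE[N])}\big]\leq(1+\theta^2c^2p)^{\binom n2}\leq\e^{\theta^2c^2\lambda n},\qquad|\theta|\leq1/c .
\]
Taking $|\theta|$ small shows that $\PP(|N-\EE[N]|\geq\delta n)$ is exponentially small in $n$. On the other hand, $\PP(T\geq ak_n)\geq\e^{-o(n)}$ by \eqref{eq:lower}.
\end{proof}

\section{The number of vertices in triangles}\label{sec:vertices}

We finish with the proof of Theorem~\ref{thm:vertices}. Write $k=k_n$, and take $n$ so large that $k\geq3$.

\subsection{Proof of the lower bound}

Let $q=\lceil k\rceil\leq n$ and $j=\lfloor q/3\rfloor$. Let $F$ be the graph on $q$ vertices that is the disjoint union of $j-1$ triangles and one clique on $3$, $4$ or $5$ vertices. It has at most $q+5$ edges and at most $20\cdot6^jj!$ automorphisms. Since $n!/(n-q)!\geq(n/\e)^q$, it has at least $(n/\e)^q/(20\cdot6^jj!)$ copies in $K_n$.

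For each copy, consider the event that the edges of $G$ meeting its vertex set are exactly its own edges, and that the other vertices span no triangle. On this event the copy is the union of the triangles of $G$. So these events are disjoint, and each implies $\VT=q$. By Harris' inequality \cite{Har} (decreasing events are positively correlated), each has probability at least
\[
p^{q+5}(1-p)^{qn}(1-p^3)^{\binom n3}=p^{q+5}\e^{-O(q)} .
\]
Summing over the copies, and using $np=\lambda$ and $L=o(k)$, we obtain
\[
\log\PP(\VT\geq k)\geq-\log j!-5L-O(q)\geq-\tfrac13k\log(\tfrac13k)-O(k).
\]

\subsection{Proof of the upper bound}

We argue as in Lemma~\ref{lem:key}. For a fixed packing $\cP$, let $Y_\cP$ count the vertices outside $V(\cP)$ that are adjacent in $G$ to both endpoints of some edge of $\cP$. Each such vertex is counted with probability at most $3|\cP|p^2$, independently of the others and of the event $\cP\subseteq G$. Hence, for $1\leq z\leq n$,
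\[
\EE\big[z^{Y_\cP}\big]\leq(1+3|\cP|p^2z)^n\leq\e^{3\lambda^2|\cP|}.
\]
If $\cP$ is maximal in $G$, then every triangle of $G$ shares an edge with $\cP$, so $\VT\leq3|\cP|+Y_\cP$. Summing over $\cP$ with the help of \eqref{eq:packings}, we find $\EE[z^{\VT}]\leq\exp(\frac16\lambda^3\e^{3\lambda^2}z^3)$. Markov's inequality with $z=(k/3)^{1/3}$ gives
\[
\log\PP(\VT\geq k)\leq-\tfrac13k\log(\tfrac13k)+\tfrac1{18}\lambda^3\e^{3\lambda^2}k ,
\]
which completes the proof of Theorem~\ref{thm:vertices}. \qed

\end{document}
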